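\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Counterexamples to Fujita's question]{The Catanese--Dettweiler counterexamples to Fujita's question: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface fibred over a curve, the direct image $V$ of the relative dualizing sheaf is the sum of an ample bundle $A$ and a unitary flat bundle $Q$. Catanese and Dettweiler found an infinite series of semistable Albanese fibrations where $Q$ has infinite monodromy, so that $V$ is not semiample.

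We give a short proof of their theorem which uses neither Fujita's decomposition theorem nor hypergeometric equations. It rests on the divisors of the forms $dy/z^j$. These give the decomposition explicitly, and show that no nonzero homology class of degree one on a fibre has a finite monodromy orbit. They also distinguish the three ball quotients at the beginning of the series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we return to a question which Fujita asked in 1982 (\cite{katata}, Problem 5): given a fibration $f:S\to B$ over a curve, is the bundle $V:=f_*\omega_{S|B}$ semiample? By Fujita's second theorem (\cite{fuj2}, \cite{cd}) we have $V=A\oplus Q$, with $A$ ample and $Q$ unitary flat. Catanese and Dettweiler showed in \cite{cd} that the answer is negative, because $Q$ can have infinite monodromy. In \cite{cd3} they obtained an infinite series of explicit semistable examples.

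Two proofs that the monodromy is infinite are given in \cite{cd3}. The first (see also the survey \cite{survey}) finds an ample eigensheaf of $V$ by combining the Chern numbers of $S$ with Fujita's second theorem, whose proof depends on curvature estimates for Hodge bundles. Since it does not tell which eigensheaf is ample, one reduces to coverings of prime degree and then applies Galois conjugation. The second proof uses the Deligne--Mostow signature formula, the irreducibility criterion for hypergeometric equations, and a finiteness criterion of Beukers--Heckman type. The determination of the Albanese map uses both Fujita's theorem and irreducibility.

We show here that none of these results is needed. Let $n\geq5$ be coprime to $6$, let $k\in\ZZ$, and consider the equations
\begin{equation}\label{eq}
w^n=x(x-1),\qquad z^n=x^k\,y(y-1)(y-x).
\end{equation}
The first defines a smooth projective curve $B$. The two together define a surface $S=S_{n,k}$ with a fibration $f:S\to B$ (Section~\ref{surf}). For $k=0$ this is one of the surfaces of \cite{cd3}; the factor $x^k$ serves only to produce three surfaces for $n=5$. The argument has two steps:

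\begin{enumerate}
\item for $n/3<j<2n/3$, the form $dy/z^j$ spans a line bundle in $V$, and counting zeros and poles shows that its degree is positive;
\item hence a cycle with finite monodromy orbit has period zero against these forms, and this forces the cycle to vanish, because every nontrivial $n$-th root of unity is conjugate to some $e^{2\pi\sqrt{-1}j/n}$ with $j$ in this range.
\end{enumerate}

The second step settles the monodromy and the Albanese map together, for prime and composite $n$ alike. Its mechanism is plainest for $k=0$ and $j=(n-1)/2$. Then $dy/z^j$ is regular on every fibre and vanishes identically on one of them. Its integral over an invariant cycle is therefore a holomorphic function on a compact curve which has a zero.

We obtain the main theorem of \cite{cd3}, in a slightly sharper form.

\begin{theo}\label{main}
Let $n\geq 5$ be coprime to $6$, let $k\in\ZZ$, and let $S=S_{n,k}$.
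\begin{enumerate}
\item[(i)] $S$ is smooth and $K_S$ is ample. The base $B$ has genus $b=\frac12(n-1)$, and the fibres of $f$ have genus $g=2b=n-1$. The fibration is semistable with exactly three singular fibres, each formed by two smooth curves of genus $b$ which cross transversally at a single point.
\item[(ii)] $f$ is the Albanese map of $S$.
\item[(iii)] $V=A\oplus Q$, where $A$ is a sum of ample line bundles and $Q$ is unitary flat of rank $2\lfloor n/3\rfloor$. Every nonzero vector of $Q$ has an infinite monodromy orbit. In particular the monodromy group of $Q$ is infinite, and $V$ is not semiample.
\item[(iv)] The surfaces $S_{5,0},S_{5,1},S_{5,2}$ are pairwise non-isomorphic. They are rigid, and are quotients of the unit ball in $\CC^2$ by torsion free cocompact lattices. For them both $A$ and $Q$ have rank $2$.
\end{enumerate}
\end{theo}

Parts (i)--(iii) require only textbook facts. For (iv) we use, as in \cite{cd3}, Yau's theorem and the rigidity of ball quotients.

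The construction of the surfaces is that of \cite{cd3}, following \cite{hirz} and \cite{bc}. The degrees in step (1) are known for all cyclic coverings with four branch points (\cite{ekz}, Theorem~1; see also \cite{bm} and \cite{fed}), and computing them from explicit forms is the approach of \cite{ekz}. The ideas of opposing positive degree to flatness, and of using Galois conjugation, come from the first proof in \cite{cd3}. Our contribution is to determine the line bundles themselves, and to apply these two ideas to the space of cycles with finite orbit instead of to the monodromy groups. That this space is defined over $\QQ$ is a familiar tool in Hodge theory; compare \cite{del}, Section~4, and \cite{clz}.

At the end we relate our surfaces to those of \cite{bc}, and we check in an appendix that the same proof covers all the exponents allowed in \cite{cd3}.

\section{Fujita's question and flat bundles on curves}

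\begin{definition}
A vector bundle $E$ on a smooth projective curve $B$ is \emph{semiample} if some positive power of $\hol(1)$ on $\mathrm{Proj}(\mathrm{Sym}\,E)$ is globally generated. It is \emph{unitary flat} if it is associated to a unitary representation of $\pi_1(B)$, whose image is then called its \emph{monodromy group}.
\end{definition}

We write $E(t)$ for the fibre of $E$ at $t\in B$. A quotient of a semiample bundle is semiample. The link with monodromy is the next lemma, which is due to \cite{cd}; we include a proof.

\begin{lemma}\label{unitary}
Let $Q$ be a unitary flat bundle on $B$. Then every holomorphic section of $Q$ is flat. If $Q$ is semiample, its monodromy group is finite.
\end{lemma}

\begin{proof}
Let a section $s$ have components $s_a$ in a local flat orthonormal frame. Then $\partial_t\partial_{\bar t}\|s\|^2=\sum_a|s_a'|^2$. So $\|s\|^2$ is subharmonic on $B$, hence constant, and all the $s'_a$ vanish.

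Apply this to $\mathrm{Sym}^mQ$. If $Q$ is semiample, we get monodromy invariant homogeneous polynomials $P_1,\dots,P_N$ of degree $m>0$ on $Q(t)^\vee$ whose only common zero is the origin. The fibres of the map $(P_1,\dots,P_N)$ are compact affine varieties, hence finite. So the vectors of a basis have finite orbits, and the group is finite.
\end{proof}

We also recall why a separating node is harmless for periods.

\begin{lemma}\label{periods}
Let $f:S\to B$ be a fibration of a smooth projective surface. Assume that each singular fibre is reduced and consists of two smooth curves crossing transversally at one point. Then the groups $H_1(F_t,\ZZ)$ of the fibres form a local system on the whole of $B$. Integration over cycles makes $V=f_*\omega_{S|B}$ a holomorphic subbundle of the flat bundle $\sH:=R^1f_*\CC\otimes\hol_B$, and $\sH(t)=V(t)\oplus\overline{V(t)}$ for all $t\in B$.
\end{lemma}

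\begin{proof}
This is classical near a smooth fibre. Near a singular fibre, remove a small ball around the node. What remains is a differentiably trivial family, whose fibre consists of two surfaces with one boundary circle each. We recover $F_t$ by gluing in an annulus, or two discs with a common centre, and neither operation changes $H_1$. So we have a local system. Its cycles can be kept away from the node, hence the periods of local sections of $V$ are holomorphic in $t$.

By base change, $V(t)=H^0(F_t,\omega_{F_t})$. By the residue theorem, an element of this space has no pole at the node. The Hodge decomposition on the components of $F_t$ now gives $\sH(t)=V(t)\oplus\overline{V(t)}$.
\end{proof}

\section{Cyclic coverings of the line defined by a cubic}

From now on $n\geq5$ is coprime to $6$, and $\zeta:=e^{2\pi\sqrt{-1}/n}$. For $c\in\CC^*$ and $x\in\CC\setminus\{0,1\}$, let $C$ be the smooth projective model of
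$$z^n=c\,y(y-1)(y-x).$$
It is totally ramified over $y=0,1,x,\infty$, so it is connected, of genus $n-1$ by Hurwitz' formula. Put
$$\sigma(y,z):=(y,\zeta^{-1}z),\qquad \eta_j:=\frac{dy}{z^j}\quad(0\leq j\leq n-1).$$

\begin{lemma}\label{forms}
The $\zeta^j$-eigenspace of $\sigma^*$ in $H^0(C,\omega_C)$ is zero for $j<n/3$, has basis $\eta_j$ for $n/3<j<2n/3$, and has basis $\eta_j,\,y\eta_j$ for $j>2n/3$.
\end{lemma}

\begin{proof}
The form $\eta_j$ has order $n-1-j$ at the points over $0,1,x$, order $3j-n-1$ at the point over $\infty$, and order $0$ elsewhere. A meromorphic form with eigenvalue $\zeta^j$ equals $\varphi(y)\eta_j$ for a rational function $\varphi$. Since $0\leq n-1-j<n$, it is holomorphic exactly when $\varphi$ is a polynomial with $n\deg\varphi\leq 3j-n-1$.
\end{proof}

\section{Abelian coverings of a del Pezzo surface giving negative answers to Fujita's question}\label{surf}

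Let the index $i$ run through $\{0,1,\infty\}$. Let $Z$ be the blow up of $\PP^1\times\PP^1$ at the three points $(i,i)$, with exceptional curves $E_i$. It is the del Pezzo surface of degree $5$. Denote by $X_i$, $Y_i$, $\Delta$ the strict transforms of $\{x=i\}$, $\{y=i\}$, $\{y=x\}$.

The map $x:Z\to\PP^1$ has the three singular fibres $X_i+E_i$ and the four disjoint sections $Y_0,Y_1,Y_\infty,\Delta$. The sum $D$ of these ten curves has simple normal crossings, and each of the curves meets three others. The class of $D$ is $(4,4)-2\sum E_i=-2K_Z$.

The right hand sides of \eqref{eq} have their zeros and poles on $D$, with the following orders:
\begin{equation}\label{table}
\begin{array}{c|cc|cc|cc|cc}
 & Y_0,Y_1,\Delta & Y_\infty & X_0 & E_0 & X_1 & E_1 & X_\infty & E_\infty\\ \hline
w^n & 0 & 0 & 1 & 1 & 1 & 1 & -2 & -2\\
z^n & 1 & -3 & k & k+2 & 0 & 2 & -k-1 & -k-3
\end{array}
\end{equation}

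\begin{definition}
We let $\pi:S\to Z$ be the normalization of $Z$ in the field $\CC(x,y,w,z)$, and $B$ the normalization of the $x$-line in $\CC(x,w)$. We denote by $f:S\to B$ the induced morphism.
\end{definition}

The curve $B$ is branched only over $x=0,1,\infty$, where it is totally ramified, so its genus is $b=\frac12(n-1)$. Let $p_i\in B$ be the point over $x=i$, and set $\tau:=p_0-p_\infty$. The divisors of $w$ and of $x$ give
\begin{equation}\label{lin}
p_0+p_1\sim2p_\infty,\qquad n\tau\sim0.
\end{equation}

\begin{prop}\label{geometry}
Part {\rm(i)} of Theorem~\ref{main} holds. The covering $\pi$ has ramification index $n$ along each component of $D$, and
$$K_S^2=5(n-2)^2,\qquad e(S)=2(n-2)(n-3)+3.$$
\end{prop}

\begin{proof}
Where two components of $D$ cross, the corresponding columns of \eqref{table} have determinant $1,2,3,4$ or $6$ up to sign, a unit modulo $n$. Choose local coordinates there with $D=\{s_1s_2=0\}$. Nonvanishing holomorphic functions have local $n$-th roots, so adjoining $w$ and $z$ is locally the same as adjoining $s_1^{1/n}$ and $s_2^{1/n}$. Hence $\deg\pi=n^2$, there is a single point over the crossing, and near it $\pi$ is the map $(u,v)\mapsto(u^n,v^n)$. In particular all ramification indices equal $n$. Over a smooth point of $D$ the local form of $\pi$ is then $(u,v)\mapsto(u^n,v)$, and outside $D$ it is unramified. So $S$ is smooth.

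Let $X_i'$, $E_i'$ be the reduced preimages of $X_i$, $E_i$. By the local forms they are smooth and cross transversally at one point. Each covers $\PP^1$ with degree $n$ and three points of total ramification, so it is connected of genus $b$. From $nf^*p_i=\pi^*(X_i+E_i)$ we get
$$f^*p_i=X_i'+E_i'.$$
The other fibres of $Z\to\PP^1$ are transversal to $D$. Hence the other fibres of $f$ are smooth, and they are the curves $C$ of the previous section.

Finally, $nK_S\sim\pi^*(nK_Z+(n-1)D)\sim(n-2)\pi^*(-K_Z)$. As $\pi$ is finite, $K_S$ is ample, and $K_S^2=5(n-2)^2$. The fibres have three nodes in all, so $e(S)=(2-2b)(2-2g)+3$.
\end{proof}

The automorphism $\sigma:z\mapsto\zeta^{-1}z$ acts on $S$ over $B$. Let $V_j\subset\sH_j$ be the $\zeta^j$-eigenbundles of $\sigma^*$ in $V\subset\sH$. The $\sH_j$ are flat subbundles. By Lemmas~\ref{periods} and~\ref{forms}, $\sH_0=0$ and
\begin{equation}\label{hodge}
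\sH_j(t)=V_j(t)\oplus\overline{V_{n-j}(t)}\qquad(0<j<n).
\end{equation}
Moreover $V=A\oplus Q$, where
$$A:=\bigoplus_{n/3<j<2n/3}V_j,\qquad Q:=\bigoplus_{2n/3<j<n}V_j.$$

\begin{prop}\label{split}
The bundle $Q$ is unitary flat of rank $2\lfloor n/3\rfloor$. For $n/3<j<2n/3$ we have
$$V_j\cong\hol_B(\delta_j\,p_\infty-jk\,\tau),\qquad\delta_j:=\min(3j-n,\,2n-3j)>0.$$
In particular $A$ is ample.
\end{prop}

\begin{proof}
If $j>2n/3$, then $V_{n-j}=0$. So $V_j=\sH_j$ is flat of rank $2$, and the flat Hermitian form $\sqrt{-1}\int\alpha\wedge\bar\beta$ is positive definite on it.

Let $n/3<j<2n/3$. By Lemma~\ref{forms}, $\eta_j$ generates the line bundle $V_j$ away from the points $p_i$. Since $f^*p_i$ is reduced, the order of $\eta_j$ at $p_i$ is the smaller of its two orders along $X_i'$ and $E_i'$, as a section of $\omega_{S|B}$.

At a general point of $X_i'$, the function $y$ is a coordinate along the fibres, so $dy$ has order $0$ there. At a general point of $E_0'$ or $E'_\infty$ such a coordinate is $y/x$, and on $E_1'$ it is $(y-1)/(x-1)$. As relative differentials,
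$$dy=x\,d\Big(\frac yx\Big)=(x-1)\,d\Big(\frac{y-1}{x-1}\Big).$$
So $dy$ has orders $n,n,-n$ along $E_0',E_1',E_\infty'$. The orders of $z$ on $S$ are the entries of the last row of \eqref{table}. Hence those of $\eta_j$ are
$$\begin{array}{cc|cc|cc}
X_0' & E_0' & X_1' & E_1' & X_\infty' & E_\infty'\\ \hline
-jk & n-2j-jk & 0 & n-2j & j+jk & 3j-n+jk
\end{array}$$
The divisor of $\eta_j$ on $B$ is therefore $(3j-n)p_\infty-jk\tau$ if $j<n/2$, and $(n-2j)(p_0+p_1)+jp_\infty-jk\tau$ if $j>n/2$. We conclude by \eqref{lin}.
\end{proof}

\begin{prop}\label{orbits}
Let $F=F_t$ be a smooth fibre. No nonzero element of $H_1(F,\CC)$, or of $H^1(F,\CC)$, has a finite orbit under $\pi_1(B)$.
\end{prop}

\begin{proof}
Let $\Pi\subset\pi_1(B)$ be a subgroup of finite index, and let $\psi:B'\to B$ be the corresponding finite unramified covering. Taking invariants commutes with extension of scalars from $\QQ$ to $\CC$. So, by Poincar\'e duality, it suffices to show that
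$$W:=H_1(F,\QQ)^{\Pi}$$
is zero. Note that $\sigma_*$ preserves $W$, since it commutes with the monodromy.

Let $\gamma\in W$ and $n/3<j<2n/3$. Integration over $\gamma$ is a homomorphism $\psi^*V_j\to\hol_{B'}$, which vanishes because $\deg V_j>0$. The same holds for $V_{n-j}$. As $\gamma$ is real, \eqref{hodge} shows that it annihilates all of $\sH_j(t)$. But $\sH_j(t)$ is dual to the $\zeta^j$-eigenspace of $\sigma_*$ in $H_1(F,\CC)$. Hence $\zeta^j$ is not an eigenvalue of $\sigma_*$ on $W$.

The characteristic polynomial of $\sigma_*$ on $W$ has rational coefficients, so it is a product of cyclotomic polynomials $\Phi_d$ with $d\mid n$. Here $d\neq1$ because $\sH_0=0$, so $d$ is odd and at least $5$. Since $(d-1)/2$ is coprime to $d$, one root of $\Phi_d$ is $\zeta^j$ with
$$\frac jn=\frac{d-1}{2d}\in\Big(\frac13,\frac12\Big),$$
and we have just excluded this eigenvalue. Thus $W=0$.
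\end{proof}

We can now complete the proof of the theorem. For part (iv) we quote two classical results. A smooth projective surface with $K_S$ ample and $K_S^2=3e(S)$ is the quotient of the unit ball in $\CC^2$ by a torsion free cocompact lattice (Yau \cite{yau}). Such a quotient has $H^1(S,T_S)=0$, hence is rigid (Calabi--Vesentini \cite{cv}).

\begin{proof}[Proof of Theorem~\ref{main}]
(i) is contained in Proposition~\ref{geometry}.

(ii) Proposition~\ref{orbits} gives $H^0(B,R^1f_*\CC)=0$. By the Leray spectral sequence, $f^*:H^1(B,\CC)\to H^1(S,\CC)$ is an isomorphism. The map $H_1(S,\ZZ)\to H_1(B,\ZZ)$ is onto, because the fibres are connected. So $\mathrm{Alb}(S)=\mathrm{Jac}(B)$, and the Albanese map is $f$ followed by the Abel--Jacobi embedding.

(iii) follows from Propositions~\ref{split} and~\ref{orbits}. Since $Q\neq0$, its monodromy group is infinite. By Lemma~\ref{unitary}, $Q$ is not semiample, hence neither is $V$.

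(iv) For $n=5$ we have $K_S^2=45$ and $e(S)=15$, so $S$ is a rigid ball quotient. Both $A=V_2\oplus V_3$ and $Q=V_4$ have rank $2$. By Proposition~\ref{split} and \eqref{lin},
$$A\cong\begin{cases}
\hol_B(p_\infty)\oplus\hol_B(p_\infty) & \text{for } k=0,\\
\hol_B(2p_1-p_\infty)\oplus\hol_B(2p_0-p_\infty) & \text{for } k=1,\\
\hol_B(p_0)\oplus\hol_B(p_1) & \text{for } k=2.
\end{cases}$$
The curve $B$ has genus $2$, and its hyperelliptic involution $x\mapsto1-x$ exchanges $p_0$ and $p_1$. So these are not Weierstrass points, and $H^0(A)=0$ for $k=1$. In all cases $H^0(Q)=0$, by Lemma~\ref{unitary} and Proposition~\ref{orbits}.

The common zero set of the global sections of $V$ is thus one point for $k=0$, all of $B$ for $k=1$, and empty for $k=2$. By (ii), the surface $S$ determines the pair $(B,V)$. So the three surfaces are pairwise non-isomorphic.
\end{proof}

\section{General observations and relation with the known ball quotients}

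\begin{rem}
Bauer and Catanese \cite{bc} found by computer that the smooth $(\ZZ/5)^2$-coverings of $Z$ branched exactly on $D$ fall into four classes under the symmetries of the construction. One class has irregularity $0$ and three have irregularity $2$. By Theorem~\ref{main}, the latter are represented by $S_{5,0},S_{5,1},S_{5,2}$. These are therefore the three ball quotients meant in \cite{cd3}. Our proof does not use this classification.
\end{rem}

\begin{rem}\label{what}
Once Proposition~\ref{geometry} is known, the decomposition of $V$ and Proposition~\ref{orbits} depend only on three facts:
\begin{enumerate}
\item[(a)] $V_0=0$, the ranks of $V_j$ and $V_{n-j}$ add up to $2$ for $0<j<n$, and some $V_j$ has rank $2$;
\item[(b)] every $V_j$ of rank $1$ has positive degree;
\item[(c)] for each divisor $d>1$ of $n$ there is a $V_j$ of rank $1$ with $\zeta^j$ of order $d$.
\end{enumerate}
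One takes for $A$ the sum of the $V_j$ of rank $1$, and for $Q$ the sum of those of rank $2$. The statements on the Albanese map and on semiampleness then follow as above.
\end{rem}

\section{Appendix}

This appendix is not needed for Theorem~\ref{main}. It treats the remaining surfaces of \cite{cd3}, which in affine coordinates are obtained by replacing \eqref{eq} with
$$w^n=x^{n_0}(x-1)^{n_1},\qquad z^n=y^{m_0}(y-1)^{m_1}(y-x)^{m_\Delta}.$$
The exponents are positive, with $m_0+m_1+m_\Delta<n$. Put $n_\infty:=-n_0-n_1$ and $m_\infty:=-m_0-m_1-m_\Delta$, and let $h$ run through $\{0,1,\infty,\Delta\}$. The hypothesis of \cite{cd3} is that all the $n_i$, $m_h$ and $m_i+m_\Delta$ are coprime to $n$.

\begin{prop}
Parts {\rm(i)--(iii)} of Theorem~\ref{main} hold for these surfaces too, except that the rank of $Q$, which is still positive, may differ from $2\lfloor n/3\rfloor$.
\end{prop}

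\begin{proof}
The columns of \eqref{table} become $(0,m_h)$ for the four sections, $(n_i,a_i)$ for $X_i$, and $(n_i,a_i+m_i+m_\Delta)$ for $E_i$. Here $a_0=a_1=0$ and $a_\infty=-m_\Delta$. The determinants at the crossings are $\pm n_im_h$ and $\pm n_i(m_i+m_\Delta)$, which are units modulo $n$. So the proof of Proposition~\ref{geometry} is unchanged. It remains to check the three facts of Remark~\ref{what}.

(a) We have $V_0=0$, since the quotient of a smooth fibre by $\sigma$ is $\PP^1$. For $0<j<n$ let $\mu_h\in(0,1)$ be the fractional part of $jm_h/n$, and put $N_j:=\sum_h\mu_h\in\{1,2,3\}$. Now take
$$\eta_j:=y^{\lfloor jm_0/n\rfloor}(y-1)^{\lfloor jm_1/n\rfloor}(y-x)^{\lfloor jm_\Delta/n\rfloor}\,\frac{dy}{z^j}.$$
On a smooth fibre this form has order $n-1-n\mu_h$ at the three finite ramification points, and order $n(N_j-2)+(n-1-n\mu_\infty)$ at infinity. As in Lemma~\ref{forms}, $V_j$ has rank $N_j-1$. Moreover $N_j+N_{n-j}=4$ and $N_1=1$, so $V_{n-1}$ has rank $2$.

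(b) Let $N_j=2$. Computing as in Proposition~\ref{split}, the orders of $\eta_j$ along $X_i'$ and $E_i'$ are $0$ and $n(1-\mu_i-\mu_\Delta)$ for $i=0,1$. For $i=\infty$ they are $n\mu_\Delta$ and $n(1-\mu_\infty)$. Hence
$$\frac1n\deg V_j=\mu_\Delta+\sum_{i\in I}(1-\mu_i-\mu_\Delta),$$
where $I\subset\{0,1,\infty\}$ is the set of indices for which the bracket is negative. The right hand side equals $\mu_\Delta$ if $I$ is empty, $1-\mu_i$ if $I=\{i\}$, $\mu_i$ if $I$ is the complement of $\{i\}$, and $1-\mu_\Delta$ if $I$ has three elements. It is always positive.

(c) We use the choice of character made in \cite{cd3}. Take $j=rn/d$, where $0<r<d$ and $r(m_0+m_\Delta)\equiv-1 \pmod d$. Then $\zeta^j$ has order $d$, and every $\mu_h$ lies in $[1/d,1-1/d]$. This forces $\mu_0+\mu_\Delta=1-1/d$ and $\mu_1+\mu_\infty=1+1/d$, so $N_j=2$.
\end{proof}

\end{document}
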